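\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[An elementary proof of Mooney's theorem]{An elementary proof of Mooney's theorem on homogeneous functions with nonvanishing Hessian determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Mooney's theorem on homogeneous functions of degree $\alpha \in (0,1)$ with nonvanishing Hessian determinant. It uses only integration by parts and the Sobolev inequality, and in dimensions four and higher it needs less regularity than the original.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n \geq 2$ and a domain $\Sigma \subset \mathbb{S}^{n-1}$ with $\partial \Sigma \neq \emptyset$, and put
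$$\Omega := \{r\omega : r > 0,\ \omega \in \Sigma\}, \qquad q_n := \max\left\{1,\, \frac{(n-1)^2}{2}\right\}.$$
Our aim is an elementary proof of the following result.

\begin{thm}\label{Main}
Suppose that $u \in C(\overline{\Omega})$ has these properties:
\begin{enumerate}[label=(\roman*)]
\item for some $\alpha \in (0,1)$ we have $u(rx) = r^{\alpha}u(x)$ whenever $r > 0$;
\item $u \in W^{2,q_n}_{loc}(\Omega)$, and $\nabla u$ is bounded on $\Omega \cap \{1 < |x| < 2\}$;
\item $u$ is positive in $\Omega$ and vanishes on $\partial \Omega$;
\item one of the two functions $\pm \det D^2u$ has positive essential infimum on every compact subset of $\Omega$.
\end{enumerate}
Then $u^{1/\alpha}$, extended by zero, is convex on $\mathbb{R}^n$. Moreover, the cone $\mathbb{R}^n \setminus \Omega$ is convex and some closed hemisphere lies in $\Sigma$.
\end{thm}

Mooney \cite[Theorem 1.1]{M} proved this for $u \in W^{2,p}_{loc}(\Omega)$ with
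$$p > p_n := \max\{1,\,(n-1)(n-2)\},$$
and also with $p = p_n$ when $n \leq 3$. Since $q_n = p_n$ for $n \leq 3$ and $q_n < p_n$ for $n \geq 4$, Theorem \ref{Main} contains his result, endpoint cases included. As in \cite{M}, it has a consequence for functions on the whole space.

\begin{thm}\label{Main2}
Let $u \in W^{2,p}_{loc}(\mathbb{R}^n \setminus \{0\})$, where $p \geq q_n$ and $p > n-1$. If (i) and (iv) hold with $\mathbb{R}^n \setminus \{0\}$ in place of $\Omega$, then $u \geq 0$ or $u \leq 0$.
\end{thm}

\noindent To see this, note that $u$ is $C^1$ away from the origin, by Morrey's embedding on $\mathbb{S}^{n-1}$. If $u$ took both signs, Theorem \ref{Main} would apply to $u$ on a component of $\{u > 0\}$ and to $-u$ on a component of $\{u < 0\}$. This would produce two disjoint closed hemispheres, which is impossible.

The question arose in \cite{M} from the search for counterexamples to interior gradient estimates for the special Lagrangian equation. Theorem \ref{Main2} rules out a natural family of candidates. Mooney's proof, which draws on work of Han, Nadirashvili and Yuan \cite{HNY}, passes to the one-homogeneous function $v = u^{1/\alpha}$ and locates the maxima of its directional derivatives. The hard part is to exclude maxima in the wrong place when $v$ is not $C^2$. For this he uses the theorems of Iwaniec and \v{S}ver\'{a}k \cite{IS} and of Manfredi and Villamor \cite{MV} on the continuity and openness of maps with integrable dilatation. Openness of gradient maps is a delicate matter at low regularity; see Guerra and Tione \cite{GuT}, and the examples of Zhong \cite{Z}.

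We keep Mooney's function $v$, his formula relating $D^2v$ to $\det D^2u$, and his plan of studying the largest values of a directional derivative. We replace the mapping theory by a direct estimate for the measure of a superlevel set of that derivative. Neither openness nor continuity of $\nabla v$ is needed. The techniques are classical. Integrating a Jacobian against a function of the map is standard in the theory of dilatation (see \cite{MV}, \cite{OZ}), and playing an estimate for truncations against the Sobolev inequality goes back to De Giorgi \cite{DG}. What makes them suffice here is that the symmetry of the Hessian allows the truncated determinant to be integrated by parts \emph{twice}.

Section \ref{Preliminaries} contains this identity and the form of the Sobolev inequality that we use. Theorem \ref{Main} is proved in Section \ref{Proof}.

\section{Preliminaries}\label{Preliminaries}

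We write $x = (x',x_n)$, and $\cof$ denotes the matrix of cofactors. The following lemma is a truncated form of the familiar double divergence structure of Hessian determinants.

\begin{lem}\label{Identity}
Let $U \subset \mathbb{R}^n$ be open, let $w \in W^{2,n-1}_{loc}(U)$ be locally Lipschitz, and let $g = (\partial_n w - t)_+$ with $t \in \mathbb{R}$. Fix $j < n$. Let $B$ be the matrix $D^2w$ with its $j$-th and $n$-th rows and columns deleted, and let $B^{kl}$ be the cofactors of $B$. Then, as distributions in $U$,
\begin{equation}\label{Div}
\chi_{\{g > 0\}}\,(\cof D^2w)_{jj} = \partial_n(g \det B) - \frac{1}{2}\,\partial_k\partial_l\big(g^2B^{kl}\big).
\end{equation}
\end{lem}

\noindent Here $k$ and $l$ are summed over $\{1,\dots,n-1\} \setminus \{j\}$. When $n = 2$ the sum is empty and $\det B = 1$. When $n = 3$ the only cofactor of $B$ is $1$.

\begin{proof}
Put $h = \partial_n w$, and let $G \in C^2(\mathbb{R})$. Suppose first that $w$ is smooth. Expansion along the last row and column, and differentiation of $\det B$, give
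$$(\cof D^2w)_{jj} = \partial_nh\, \det B - B^{kl}\,\partial_kh\,\partial_lh, \qquad \partial_n \det B = B^{kl}\,\partial_k\partial_lh.$$
The cofactor matrix of a Hessian is symmetric and divergence free, so
\begin{align*}
\partial_n\big(G'(h)\det B\big) &= G''(h)\,\partial_nh\,\det B + G'(h)\,B^{kl}\,\partial_k\partial_lh,\\
\partial_k\partial_l\big(G(h)B^{kl}\big) &= G''(h)\,B^{kl}\,\partial_kh\,\partial_lh + G'(h)\,B^{kl}\,\partial_k\partial_lh.
\end{align*}
Subtracting, we find
$$G''(h)\,(\cof D^2w)_{jj} = \partial_n\big(G'(h)\det B\big) - \partial_k\partial_l\big(G(h)B^{kl}\big).$$
This holds in distributions for general $w$, by mollification: the minors have order at most $n-1$ and so converge in $L^1_{loc}$, while $h$ converges almost everywhere and locally boundedly. Finally, take $G(t) = G'(t) = 0$ and $G''(s) = \min\{1,\, N(s-t)_+\}$, and let $N \to \infty$. Dominated convergence gives (\ref{Div}).
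\end{proof}

We also need the Sobolev inequality on $\mathbb{S}^m$, $m \geq 2$. Let $2 \leq q < \infty$, and define $s \in [1,m)$ by $1/s = 1/q + 1/m$. If $g \in W^{1,q}(\mathbb{S}^m)$ vanishes on a given spherical cap, then
\begin{equation}\label{Sobolev}
\|g\|_{L^q(\mathbb{S}^m)} \leq C\,\|\nabla g\|_{L^s(\mathbb{S}^m)} \leq C\,|\{g \neq 0\}|^{1/m}\,\|\nabla g\|_{L^q(\mathbb{S}^m)},
\end{equation}
where $C$ depends only on $m$, $q$ and the cap. The first inequality is the Euclidean one \cite[Theorem 7.10]{GT}, transferred by stereographic projection from the center of the cap. The second is H\"older's inequality, since $\nabla g = 0$ almost everywhere on $\{g = 0\}$.

\section{Proof of Theorem \ref{Main}}\label{Proof}

Write $m = n-1$ and $q = q_n$, and note that $q \geq m$. By homogeneity, integrability and almost everywhere statements pass freely between cones and their intersections with $\mathbb{S}^{n-1}$.

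\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
Let $v = u^{1/\alpha}$ in $\Omega$ and $v = 0$ elsewhere. This function is continuous and one-homogeneous, and it belongs to $W^{2,q}_{loc}(\Omega)$. In $\Omega$ its gradient $\nabla v = \alpha^{-1}v^{1-\alpha}\nabla u$ is zero-homogeneous, hence bounded by (ii). Therefore $v$ is Lipschitz on $\mathbb{R}^n$, and
\begin{equation}\label{Decay}
|\nabla v| \leq Cv^{1-\alpha} \quad \text{a.e. on } \mathbb{S}^{n-1}.
\end{equation}

Homogeneity gives $x \cdot \nabla v = v$ and $(D^2v)\,x = 0$ almost everywhere in $\Omega$. By the second relation, $\cof D^2v = \lambda\, x \otimes x$ for a scalar function $\lambda$. Now take determinants in
$$D^2u = \alpha v^{\alpha-1}\left(D^2v + \frac{\alpha-1}{v}\,\nabla v \otimes \nabla v\right),$$
using $\det(P + c\,\xi \otimes \xi) = \det P + c\,\xi \cdot (\cof P)\xi$. The result is
\begin{equation}\label{Lambda}
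\det D^2u = \alpha^n(\alpha-1)\,v^{n(\alpha-1)+1}\,\lambda.
\end{equation}
Thus $\lambda$ has a fixed sign, and $|\lambda|$ is bounded away from zero on compact subsets of $\Omega$.

We claim that for every unit vector $e$,
\begin{equation}\label{Claim}
\partial_ev \leq v(e) \quad \text{a.e. in } \mathbb{R}^n.
\end{equation}
Rotate so that $e = e_n$, and suppose instead that $M := \esssup \partial_nv > v(e_n)$. Fix $t_0$ with $v(e_n) < t_0 < M$. For $t \in (t_0,M)$ set
$$g := (\partial_nv - t)_+, \qquad A := \{g > 0\} \cap \mathbb{S}^{n-1},$$
so that $A$ has surface measure $|A| > 0$. We reach a contradiction in three steps. All constants are independent of $t$.

\medskip

\noindent {\it Step 1: $A$ stays away from $\partial \Sigma$ and from the poles.} We show that, for some small $\delta > 0$, the function $g$ vanishes almost everywhere outside the cone
$$\Gamma := \{x : v(x) \geq \delta|x| \text{ and } |x'| \geq \delta|x|\}.$$
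It is enough to work on $\mathbb{S}^{n-1}$. Where $v < \delta$, the bound (\ref{Decay}) gives $\partial_nv \leq C\delta^{1-\alpha}$. Where $|x'| < \delta$, the relation $x_n\partial_nv = v - x' \cdot \nabla_{x'}v$ and the Lipschitz bound show that $\partial_nv$ is within $C\delta$ of $v(e_n)$ or of $-v(-e_n)$. Since $v \geq 0$ and $t_0 > v(e_n)$, in both cases $\partial_nv < t_0$ once $\delta$ is small.

\medskip

\noindent {\it Step 2: Integration by parts.} Let $\eta(x) = \psi(|x'|)$, where $\psi \in C_c^{\infty}((1,2))$ is nonnegative and not identically zero. The set $E := \Gamma \cap \supp \eta$ is a compact subset of $\Omega$ on which $1 \leq |x| \leq 2/\delta$. Apply Lemma \ref{Identity} to $v$ in $\Omega$, and test with $\eta$ times a cutoff in $C_c^{\infty}(\Omega)$ that equals one near $E$. By Step 1, the cutoff has no effect on the integrals. The first term on the right of (\ref{Div}) drops out because $\partial_n\eta = 0$. Summing over $j < n$ and using $(\cof D^2v)_{jj} = \lambda x_j^2$, we get
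$$\left|\int_{\{g > 0\}} \eta\,\lambda\,|x'|^2\,dx\right| \leq C\int_E g^2\,|D^2v|^{m-2}\,dx$$
if $m \geq 2$. If $m = 1$, the same holds with zero on the right.

On $E$ the function $\lambda|x'|^2$ has one sign and is bounded away from zero. Also, $\int_0^{\infty} \eta(r\omega)\,r^{n-1}\,dr = c\,|\omega'|^{-n} \geq c > 0$ for $\omega \in \Gamma \cap \mathbb{S}^{n-1}$. In polar coordinates, the left side is therefore at least a positive constant times $|A|$. For $m = 1$ this is already a contradiction. For $m \geq 2$ the integrand on the right is homogeneous, and we obtain
\begin{equation}\label{Key}
|A| \leq C\int_A g^2\,|D^2v|^{m-2}\,d\omega.
\end{equation}

\medskip

\noindent {\it Step 3: The Sobolev inequality.} Now $m \geq 2$ and $q = m^2/2$. We have $D^2v \in L^q(\Gamma \cap \mathbb{S}^{n-1})$ and $g \leq M - t$, so (\ref{Key}) gives $|A| \leq C(M-t)^2$. Hence
\begin{equation}\label{Small}
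\|D^2v\|_{L^q(A)} \to 0 \quad \text{as } t \uparrow M.
\end{equation}
By Step 1, $g$ belongs to $W^{1,q}(\mathbb{S}^{n-1})$ and vanishes on a fixed cap around $e_n$. Moreover $|\nabla g| \leq |D^2v|\,\chi_A$. Applying H\"older's inequality and then (\ref{Sobolev}) to (\ref{Key}), we find
$$|A| \leq C\,|A|^{1-\frac{m}{q}}\,\|g\|_{L^q(A)}^2\,\|D^2v\|_{L^q(A)}^{m-2} \leq C\,|A|^{1-\frac{m}{q}+\frac{2}{m}}\,\|D^2v\|_{L^q(A)}^{m}.$$
Since $m/q = 2/m$ and $|A| > 0$, this says that $1 \leq C\|D^2v\|_{L^q(A)}^m$, contrary to (\ref{Small}). This proves (\ref{Claim}).

\medskip

As $v$ is Lipschitz and one-homogeneous, integrating (\ref{Claim}) yields
\begin{equation}\label{Sub}
v(x+y) \leq v(x) + v(y) \quad \text{for all } x,\,y \in \mathbb{R}^n.
\end{equation}
So $v$ is convex, and $Z := \{v = 0\} = \mathbb{R}^n \setminus \Omega$ is a closed convex cone. If the convex hull of $Z \cap \mathbb{S}^{n-1}$ contained the origin, then $Z$ would contain a pair of unit vectors $\pm z$. By (\ref{Sub}), $v$ would be constant on lines parallel to $z$. Then $(D^2u)\,z = 0$ in $\Omega$, which violates (iv). This compact convex hull can thus be strictly separated from the origin: there is a vector $a \neq 0$ with $a \cdot z < 0$ for all $z \in Z \cap \mathbb{S}^{n-1}$. The closed hemisphere $\{\omega \in \mathbb{S}^{n-1} : a \cdot \omega \geq 0\}$ lies in $\Sigma$.
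\end{proof}

\begin{rem}
A single integration by parts would give $g\,|D^2v|^{m-1}$ on the right of (\ref{Key}). Step 3 would then require $q \geq m^2$, which misses part of the range in \cite{M}. The second integration by parts halves this exponent. We do not claim that $q_n$ is optimal for Theorem \ref{Main}. For comparison, the sharp exponent that forces strict convexity of a \emph{convex} function of $m \geq 3$ variables with $\det D^2w \geq 1$ is $m(m-1)/2$; see Collins and Mooney \cite{CM}.
\end{rem}

\end{document}
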